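\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\pf}{\noindent\textbf{Proof:} }
\newcommand{\finproof}{\hfill$\Box$\medskip}

\begin{document}

\title{Optimal logarithmic stability for curved faults with unknown slip}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a buried fault and its slip from one static displacement field, measured on an open patch of the surface of an inhomogeneous isotropic elastic half space. The faults are Lipschitz graphs in Cartesian or curvilinear coordinates, with a mild extra regularity that allows corners. Neither the faults nor the slips are restricted to finite dimensional families. We prove that the data determine the stress field with a single logarithmic modulus of continuity. They determine the fault and the slip with a modulus of the same type, except near circles along which the slip is almost a uniform rotation, where even uniqueness can fail. The exception disappears if the true slip is one directional, is a gradient, or has its direction confined to a cone. Finally, we show that the logarithmic rate cannot be improved in any such medium, even for smooth faults carrying a known slip.
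\end{abstract}

\tableofcontents

\section{Introduction}

Slip on a fault deforms the surface of the Earth, and geodesists measure this deformation in order to locate the fault and map the slip \cite{Segall}. Real faults are curved, the surrounding rock is inhomogeneous, and the slip is not known in advance. The basic mathematical question is how accurately geometry and slip can be recovered together, under these conditions, from noisy data.

Volkov, Voisin and Ionescu \cite{VVI} proved uniqueness for planar faults in a homogeneous half space. Aspri, Beretta, Mazzucato and de Hoop \cite{ABMH} treated piecewise linear graphs and Lipschitz Lam\'e coefficients. Aspri, Beretta and Mazzucato \cite{ABM} considered Lipschitz graphs in layered media, and Diao, Liu and Meng \cite{DLM} considered faults with corners. All these results are qualitative.

The study of stability was begun by Triki and Volkov \cite{TV}, for planar faults in a homogeneous medium. They give Lipschitz estimates for the three coefficients of the plane when the slip is known, and state a similar estimate for an unknown slip that is one directional or a gradient. Related statements for scalar equations and finitely many geometric parameters appear in \cite{VJ,Vol}. Stability in the general setting is left for future work in \cite{ABM,ALM}. To our knowledge, no estimate was available for an infinite dimensional class of faults, even with known slip and constant coefficients. The estimates for unknown boundaries and cracks in \cite{ABRV,BFV} do not transfer. They use a load chosen by the observer and a homogeneous condition on the unknown surface, and a fault offers neither.

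We answer the question for curved faults in inhomogeneous media. Let two faults be the graphs of $\phi_1$ and $\phi_2$, let $g_1$ and $g_2$ be their slips, and suppose that their surface displacements differ by at most $\eps$. Our main estimate is
$$
\sup\big(|g_1-g_2|+|g_1|\,|\phi_1-\phi_2|\big)\le C|\log\eps|^{-\theta}.
$$
The weight $|g_1|$ is needed because a fault is invisible where it does not slip. Apart from a priori bounds, we assume only that $g_1$ does not circulate, in a sense that covers both types of slip singled out in \cite{TV}. Without this assumption we prove a pointwise alternative, which shows that uniform rotation along a circle is the only obstruction. The rate is optimal up to the value of $\theta$.

The main difficulty lies between the two faults. Unique continuation does not reach the region they enclose. When the data agree exactly, the difference of the two displacements is expected to be a rigid motion there, an observation that goes back to \cite{ABMH,ABM}. However, the region may have infinitely many components, cusps and narrow necks, so it satisfies no uniform Korn inequality.

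The paper is arranged as follows. Section \ref{model} describes the model. In section \ref{stress} we prove stability of the stress. The estimate outside the enclosed region uses the method of \cite{ABRV,ARRV}. To enter the region we use an energy identity, with a test field that cuts the region where it is thin. In section \ref{geometry} we show that the thick parts of the region move almost rigidly. We then place a small ball between the faults, touching the first one, and let the rigid motion carry it. Because both slips are tangential, the ball keeps its distance from the first fault and cannot enter a neck. It therefore either barely moves or traces a circle along that fault. Section \ref{optimal} proves optimality, and the Appendix contains the continuation estimate.

\section{Mathematical model and a priori assumptions}\label{model}

\subsection{Forward problem}

Let $\Omega=\{x\in\RR^3:x_3<0\}$. The a priori data are a compact convex set $K\subset\Omega$, a non-empty bounded open set $V\subset\partial\Omega$, and numbers
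$$
M\ge1,\qquad 3<q<\infty,\qquad 2/q<\beta<1 .
$$
The letters $C,c,\theta$ denote positive constants that depend only on these data and may change from line to line. We set
$$
\alpha=1-3/q,\qquad d_0=\tfrac15\min\{1,\dist(K,\partial\Omega)\},\qquad K_s=\{x:\dist(x,K)\le sd_0\}.
$$
The known Lam\'e coefficients satisfy
$$
\|\lambda\|_{W^{1,\infty}(\Omega)}+\|\mu\|_{W^{1,\infty}(\Omega)}\le M,\qquad \mu\ge1/M,\qquad 3\lambda+2\mu\ge1/M .
$$
Strain and stress are $e(u)=\frac12(\nabla u+\nabla u^T)$ and $\sigma(u)=\CC e(u)=\lambda(\di u)I+2\mu e(u)$. For a field with jumps, derivatives are always taken away from the jumps.

Let $\Xi$ be a $C^2$ diffeomorphism of $\RR^3$ such that $|\Xi(0)|$, $|D\Xi|$, $|D\Xi^{-1}|$ and $|D^2\Xi|$ are at most $M$. It defines coordinates $(y',y_3)=\Xi^{-1}(x)$, with $y'\in\RR^2$. An \emph{admissible fault} consists of a surface $S=\{y_3=\phi(y')\}$ and a slip $g$ on $S$ with the following properties.

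\medskip\noindent
(A1) $|\phi(0)|\le M$, $|\nabla\phi|\le M$, and for every unit disc $\Delta\subset\RR^2$,
$$
\int_\Delta\int_\Delta\frac{|\nabla\phi(a)-\nabla\phi(b)|}{|a-b|^{2+\beta}}\,da\,db\le M .
$$
(A2) $g$ is tangent to $S$ almost everywhere. It is the restriction to $S$ of a field $G$ supported in $K$, with $\|G\|_{W^{1,q}(\RR^3)}\le M$.

\medskip
The physical fault is $\Gamma=\operatorname{supp}g$, which may have any number of components. Condition (A1) allows triangulated surfaces and $C^{1,1}$ surfaces for every $\beta<1$. For Lipschitz slips $q$ may be taken large, and then $C^{1,\beta'}$ surfaces are allowed for any $\beta'>0$. For $q<4$, (A2) allows the square root profile of a crack at a smooth edge. By Morrey's inequality $G$ is bounded in $C^{0,\alpha}$.

We often view $g$ as a function of $y'$, and functions of $y'$ as functions of $x$. A point lies \emph{over} a set $U\subset\RR^2$ if its coordinate $y'$ is in $U$. Note that
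\begin{equation}\label{distS}
c\,|y_3-\phi(y')|\le\dist(x,S)\le M|y_3-\phi(y')| .
\end{equation}

Let $\cV$ be the space of fields $z$ with $\nabla z$ and $z/(1+|x|)$ in $L^2(\Omega)$. By the Korn and Hardy inequalities in a half space, $\|e(z)\|_{L^2}$ and $\|\nabla z\|_{L^2}$ are equivalent to the natural norm of $\cV$; see \cite{VVI}. Put $E=\{y_3>\phi(y')\}$. The displacement produced by $(S,g)$ is
\begin{equation}\label{weak}
u=z+\one_EG,\qquad z\in\cV,\qquad \int_\Omega\sigma(u):e(\varphi)=0\quad\text{for all }\varphi\in\cV .
\end{equation}
This is the weak form of the usual problem: $\di\sigma(u)=0$ off $\Gamma$, the surface is traction free, and across $\Gamma$ the traction is continuous while $u$ jumps by $g$. The Lax--Milgram theorem gives a unique solution, which does not depend on the extension $G$.

The field $z$ solves $\di\CC e(z)=-\di(\one_E\CC e(G))$. The interior $L^q$ estimate for elliptic systems with continuous coefficients \cite[Chapter 7]{GM} therefore gives
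\begin{equation}\label{apriori}
\|z\|_{\cV}+\|z\|_{W^{1,q}(K_3)}\le C .
\end{equation}

\subsection{Fault inverse problem}\label{inverse}

In sections \ref{stress} and \ref{geometry}, $(S_1,g_1)$ and $(S_2,g_2)$ are two faults that are admissible for the same $\Xi$, and their displacements satisfy
\begin{equation}\label{data}
\|u_1-u_2\|_{L^2(V)}\le\eps\le1/2 .
\end{equation}
We write $w=u_1-u_2$ and $h=\phi_1-\phi_2$. The complement of $S_1\cup S_2$ is the union of the four open sets
$$
\begin{array}{ll}
A^+=\{y_3>\max(\phi_1,\phi_2)\},&\quad D^+=\{\phi_2<y_3<\phi_1\},\\[2pt]
A^-=\{y_3<\min(\phi_1,\phi_2)\},&\quad D^-=\{\phi_1<y_3<\phi_2\}.
\end{array}
$$
Let $A=A^+\cup A^-$. We fix a square $Q\subset\RR^2$ of side at most $C$ that contains the unit neighborhood of $y'(K_4)$. On $Q$ we have $|h|\le C$.

If $\Xi$ is a Euclidean motion, the faults are graphs in a common direction, as in \cite{ABMH,ABM}. Our setting is wider in two ways. First, by the disc theorem \cite[Chapter 8]{Hirsch}, any smoothly embedded closed disc lies in $\{y_3=0\}$ for a suitable $\Xi$. So the results apply near a disc-like fault of arbitrary shape.

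Second, the constants depend on $\Xi$ only through $M$, so the direction need not be known. Suppose that each $S_i$ is a Cartesian graph of slope at most $L<1$ over its own unknown plane. Orient the normals to the two planes so that their angle is at most $\pi/2$. Every chord of either surface then makes an angle of at least $\pi/4-\arctan L$ with the bisector of the normals. Both surfaces are therefore graphs in the direction of this bisector, and (A1) holds with a larger $M$.

The following example shows what can go wrong. Take a ball $B(x^0,2R)\subset K$ and
$$
G(x)=f(|x-x^0|)\,\be_3\times(x-x^0),
$$
where $f$ is smooth, equals $1$ on $[0,R]$ and vanishes beyond $2R$. Let $S_1$ be the horizontal plane through $x^0$. Let $S_2$ be a smooth graph of revolution about the vertical line through $x^0$ that agrees with $S_1$ outside $B(x^0,R)$. Then $G$ is tangent to both surfaces, and $e(G)=0$ between them. By (\ref{weak}), $z_1=z_2$, so the two faults have the same data. This is an elastic analog of the scalar example in \cite{VJ}. It also shows that the graph and full support hypotheses of \cite[Theorem 4.1]{ABM} must be supplemented by one that excludes such slips.

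\section{Logarithmic stability of the stress field}\label{stress}

\subsection{Preliminary results}

\begin{lem}\label{outside}
We have $\|w\|_{H^1(A\cap K_2)}+\|w\|_{L^2(K_2\setminus K_1)}\le C|\log\eps|^{-\theta}$.
\end{lem}
The proof is given in the Appendix. The next lemma is the only place where the integral in (A1) is used.

\begin{lem}\label{thin}
For $0<\delta\le1$,
$$
\int_{Q\cap\{|h|<\delta\}}|\nabla h|^2\,dy'\le C\delta^\beta .
$$
\end{lem}
\pf Let $T=\max(-\delta,\min(h,\delta))$, and let $\xi\ge0$ be a smooth cutoff function equal to $1$ on $Q$. Let $F$ be the mollification of $\nabla h$ at scale $\delta/4$. By (A1),
$$
\|\nabla h-F\|_{L^1(\operatorname{supp}\xi)}\le C\delta^\beta,\qquad \|\nabla F\|_{L^1(\operatorname{supp}\xi)}\le C\delta^{\beta-1}.
$$
Since $|\nabla T|^2=\nabla T\cdot\nabla h$, $|\nabla T|\le2M$ and $|T|\le\delta$,
$$
\int\xi|\nabla T|^2=\int\xi\,\nabla T\cdot(\nabla h-F)-\int T\di(\xi F)\le C\delta^\beta .
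$$
\finproof

\subsection{Stability theorem for the stress}

\begin{thm}\label{thstress}
Any two admissible faults satisfying (\ref{data}) obey
$$
\|\sigma(u_1)-\sigma(u_2)\|_{L^2(\Omega)}\le C|\log\eps|^{-\theta}.
$$
The slips need not be tangential for this estimate.
\end{thm}
\pf Let $\eta_0$ be the right hand side in Lemma \ref{outside}. By (\ref{apriori}) we may assume $\eta_0\le1$. Put $\delta=\eta_0^{1/2}$ and $\chi(s)=\max(0,\min(s,1))$, and define
$$
J=\big(\one_{E_1}-\chi(-h/\delta)\big)G_1-\big(\one_{E_2}-\chi(h/\delta)\big)G_2 .
$$
This field is supported in $K$ and has the same jumps as $w$. Indeed,
$$
w-J=z_1-z_2+\chi(-h/\delta)G_1-\chi(h/\delta)G_2\in\cV .
$$
Using $w-J$ as a test field in (\ref{weak}) gives
\begin{equation}\label{energy}
c\|e(w)\|^2_{L^2(\Omega)}\le\int_\Omega\sigma(w):e(w)=\int_K\sigma(w):e(J).
\end{equation}
As $\|\nabla J\|_{L^2}\le C/\delta$, the integral over $A\cap K$ is at most $C\eta_0/\delta=C\delta$.

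In $D^+$ we have $J=-(1-\chi(h/\delta))G_2$, and in $D^-$ we have $J=(1-\chi(-h/\delta))G_1$. So between the faults $J$ vanishes outside
$$
N=K\cap(D^+\cup D^-)\cap\{|h|<\delta\},
$$
and in $N$ it satisfies $|\nabla J|\le|\nabla G_1|+|\nabla G_2|+C|\nabla h|/\delta$.

The set $N$ has length at most $\delta$ in the variable $y_3$. Hence $|N|\le C\delta$, and $\int_N|\nabla h|^2\le C\delta^{1+\beta}$ by Lemma \ref{thin}. By (\ref{apriori}) and H\"older's inequality, the $L^2(N)$ norms of $\sigma(w)$ and $\nabla G_i$ are at most $C\delta^{1/2-1/q}$. Therefore
$$
\int_N|\sigma(w)|\,|\nabla J|\le C\delta^{1-2/q}+C\delta^{1/2-1/q}\,\delta^{(1+\beta)/2}\,\delta^{-1}\le C\delta^{\beta/2-1/q}.
$$
The exponent is positive because $\beta>2/q$, and (\ref{energy}) gives the result. \finproof

\section{Second stability theorem: the geometry and the slip}\label{geometry}

\subsection{Preliminary results}

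Let $\zeta$ be a smooth function that equals $1$ on $K_1$ and is supported in $K_2$. Set
$$
Z=\zeta(z_1-z_2),\qquad X^+=G_2-Z,\qquad X^-=G_1+Z .
$$
These fields are supported in $K_2$. By (\ref{apriori}) they are bounded in $W^{1,q}(\RR^3)$, hence in $C^{0,\alpha}(\RR^3)$.

\begin{lem}\label{reduction}
There is a number $\eta=C|\log\eps|^{-\theta}$ such that $\|e(X^\pm)\|_{L^2(D^\pm)}\le\eta$ and, for $i=1,2$,
$$
|X^\pm-g_i|\le\eta\quad\text{at the points of $S_i$ where }\pm h\ge0 .
$$
Consequently
\begin{equation}\label{close}
|g_1-g_2|\le C|h|^\alpha+2\eta\quad\text{on }\RR^2 .
\end{equation}
\end{lem}
\pf The field $\zeta w$ equals $Z+G_1-G_2$ in $A^+$, $Z$ in $A^-$, $-X^+$ in $D^+$ and $X^-$ in $D^-$. The strain bound follows from Theorem \ref{thstress} and the bound for $w$ on $K_2\setminus K_1$.

A ball of radius $\rho$ centered in $\overline{A^\pm}$ meets $A^\pm$ in volume at least $c\rho^3$. So if a function bounded in $C^{0,\alpha}$ has modulus $m$ at a point of $\overline{A^\pm}$, the square of its $L^2(A^\pm)$ norm is at least $cm^{2+3/\alpha}$. By Lemma \ref{outside}, and for suitable $C$ and $\theta$,
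$$
|Z+G_1-G_2|\le\eta\ \text{ on }\overline{A^+},\qquad |Z|\le\eta\ \text{ on }\overline{A^-}.
$$
Where $h\ge0$, the surface $S_1$ lies in $\overline{A^+}$ and $S_2$ lies in $\overline{A^-}$. This gives the bounds for $X^+-g_i$. Where $h\le0$ the roles are exchanged, which gives the bounds for $X^--g_i$. Estimate (\ref{close}) follows from the H\"older continuity of $X^\pm$. \finproof

For the rest of this section we put
$$
t=\eta^{\alpha/13}.
$$
All the quantities to be estimated are bounded a priori, so we may assume that $t$ is smaller than any given constant $c$.

\begin{lem}\label{geom}
(i) Let $(S,g)$ be admissible, and let $x^*$ be a point of $S$ nearest to $x$. Then $(x-x^*)\cdot g(x^*)=0$.

(ii) There is a constant $c_0\in(0,1)$ with the following property. If $\rho\le c_0$ and $B(x,\rho)\subset D^+\cup D^-$, then $|h|>c_0\rho$ on the closed ball $\overline B(x,(1+c_0)\rho)$.
\end{lem}
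\pf (i) Let $(\tilde g',\tilde g_3)=D\Xi^{-1}g$ be the components of $g$ in the coordinates $y$. They are H\"older continuous functions of $y'$, and $\tilde g_3=\tilde g'\cdot\nabla\phi$ almost everywhere. Put $a=y'(x^*)$ and $b=\tilde g'(a)$. Then
$$
|b\cdot\nabla\phi(y')-\tilde g_3(a)|\le C|y'-a|^\alpha\quad\text{for almost every }y'.
$$
If $b=0$, this forces $\tilde g_3(a)=0$. Otherwise we integrate along almost every line parallel to $b$ and pass to the limit, using the continuity of $\phi$. In both cases $\phi(a+sb)=\phi(a)+s\tilde g_3(a)+o(s)$. The curve $s\mapsto\Xi(a+sb,\phi(a+sb))$ thus lies in $S$ and has velocity $g(x^*)$ at $s=0$. Its distance to $x$ is least at $s=0$, which proves (i).

(ii) The functions $\max(\phi_1,\phi_2)$ and $\min(\phi_1,\phi_2)$ are $M$-Lipschitz. So if the coordinates of two points of $\overline{D^+\cup D^-}$ differ by $(\xi',\xi_3)$, then
\begin{equation}\label{gap}
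|h|\ge|\xi_3|-M|\xi'|\quad\text{at both points.}
\end{equation}
Let $p\in\overline B(x,\rho)$. The image of the cone $\{2M|\xi'|\le|\xi_3|\}$ under the differential of $\Xi$ at $\Xi^{-1}(p)$ contains a double circular cone, whose half aperture $\vartheta\in(0,\pi/4)$ depends only on $M$. Hence it contains a unit vector $\nu$ with $\nu\cdot(x-p)\ge|x-p|\sin\vartheta$. For $s=\rho\sin\vartheta$,
$$
|p+s\nu-x|^2\le|p-x|^2-2s|p-x|\sin\vartheta+s^2<\rho^2 .
$$
The last inequality holds because the middle expression is convex in $|p-x|$ and is less than $\rho^2$ at $0$ and at $\rho$.

The coordinates of $p$ and $p+s\nu$ differ by $\xi+O(\rho^2)$, where $2M|\xi'|\le|\xi_3|$ and $|\xi_3|\ge c\rho$. By (\ref{gap}), $|h(p)|\ge c\rho$ if $\rho$ is small. Since $h$ is Lipschitz, (ii) follows for $c_0$ small enough. \finproof

By a \emph{rigid motion} we mean an affine vector field with skew symmetric gradient.

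\begin{lem}\label{rigid}
Let $U$ be a connected component of $\{y'\in Q:|h|>c_0t/2\}$. Let $D_U$ be the set of points over $U$ that lie between $S_1$ and $S_2$, both surfaces included. Let $X=X^\pm$, according to the sign of $h$ on $U$. Then there is a rigid motion $r$ such that
$$
|X-r|\le Ct^3\ \text{ in }D_U,\qquad |g_i-r|\le Ct^3\ \text{ on }S_i\cap D_U,\quad i=1,2.
$$
\end{lem}
\pf Let $D=D^\pm$ be the corresponding region. Put $\rho=t^{3/\alpha}$, and let $Y$ be the mollification of $X$ at scale $\rho$. Then $|X-Y|\le C\rho^\alpha$ and $|\nabla Y|\le C\rho^{\alpha-1}$ everywhere. Recall the identity
$$
\partial_j\partial_kY_i=\partial_je_{ik}(Y)+\partial_ke_{ij}(Y)-\partial_ie_{jk}(Y).
$$
With Lemma \ref{reduction}, it shows that in $D_\rho=\{x:B(x,\rho)\subset D\}$,
\begin{equation}\label{hessian}
|e(Y)|+|\nabla^2Y|\le C\eta\rho^{-5/2}.
\end{equation}

Let $D'$ be the set of points of $D_U$ whose coordinate $y_3$ differs from $\phi_1$ and from $\phi_2$ by at least $C_1\rho$. We take $C_1$ so large that (\ref{distS}) gives $D'\subset D_\rho$. Since $\rho\le t^3$, every point of $D_U$ is within $C\rho$ of $D'$.

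Any two points of $D'$ can be joined in $D_\rho$ by a path of length at most $C/t$. To see this, take a maximal $ct$-separated subset of $U$, with $c$ small. It has at most $Ct^{-2}$ points. As $U$ is connected, joining those at distance at most $2ct$ produces a connected graph, and $|h|>c_0t/4$ on its edges. Any two points of $U$ are thus joined in $\{|h|>c_0t/4\}$ by a polygon of length at most $C/t$. Lift this polygon to the surface $y_3=(\phi_1+\phi_2)/2$, and add an arc of a $y_3$ coordinate line at each end.

Fix $x_0\in D'$. Let $r$ be the rigid motion with $r(x_0)=Y(x_0)$ whose gradient is the skew part of $\nabla Y(x_0)$. Integrating (\ref{hessian}) twice along the paths gives
$$
|Y-r|\le C\eta\rho^{-5/2}t^{-2}=Ct^{11/(2\alpha)-2}\le Ct^3\quad\text{in }D'.
$$
Replacing $Y$ by $X$ costs $C\rho^\alpha=Ct^3$. So does moving a distance $C\rho$, because $|\nabla r|\le C\rho^{\alpha-1}$. This proves the first bound. The second follows from Lemma \ref{reduction}, since $\eta\le t^3$. \finproof

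\subsection{Stability theorem for arbitrary slips}

We now measure how far a slip is from the example of section \ref{inverse}. A \emph{circular motion} is a curve $\gamma:\RR\to\RR^3$ that runs along a circle at constant speed; constant curves are included. For $p\in S_1$, let $\cR(p)$ be the infimum of the numbers $\kappa$ for which there is a circular motion $\gamma$ with
\begin{equation}\label{defR}
|\gamma(0)-p|\le\kappa,\qquad \min_{x\in S_1}\big(|\gamma(s)-x|+|\dot\gamma(s)-g_1(x)|\big)\le\kappa\quad\text{for all }s .
\end{equation}
This quantity depends only on the first fault. The constant curve shows that $\cR(p)\le|g_1(p)|$.

If $g_1(p)\ne0$, then $\cR(p)=0$ exactly when $p$ lies on a circle in $S_1$ along which $g_1$ is tangent and has constant length. Indeed, as $\kappa\to0$ the circles in (\ref{defR}) stay near $K$, and they cannot shrink to a point because $g_1$ is continuous. So a subsequence converges.

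\begin{thm}\label{thalt}
For any two admissible faults satisfying (\ref{data}), and at every point of $S_1$,
$$
\min\big\{\,|\phi_1-\phi_2|+|g_1-g_2|,\ \cR\,\big\}\le C|\log\eps|^{-\theta}.
$$
\end{thm}
\pf In view of (\ref{close}), it is enough to find a constant $C_0\ge1$ such that, for $p\in S_1$,
\begin{equation}\label{claim}
|h(p)|\ge C_0t\quad\Longrightarrow\quad\cR(p)\le Ct^{\alpha/2}.
\end{equation}
We may assume $g_1(p)\neq0$, so that $p\in K$.

Move from $p$ towards $S_2$ along the $y_3$ coordinate line. By (\ref{distS}), if $C_0$ is large we reach a point $x_0$ between the surfaces with
$$
|x_0-p|\le Ct,\qquad\dist(x_0,S_1)=t,\qquad\dist(x_0,S_2)\ge2t .
$$
Let $U$ be the component in Lemma \ref{rigid} that contains $y'(p)$, and let $X$ and $r$ be as in that lemma. Let $x(s)$ solve $\dot x=r(x)$ with $x(0)=x_0$. Its speed $v=|r(x_0)|$ is constant, and
\begin{equation}\label{speed}
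\cR(p)\le|g_1(p)|\le v+Ct^\alpha .
\end{equation}
We may therefore assume $v>t$.

\medskip\noindent
\emph{The trajectory follows $S_1$.} Put $d_i(s)=\dist(x(s),S_i)$ and $c_1=c_0/8$. Let $[0,T]$ be the largest interval contained in $[0,1/t]$ on which
\begin{equation}\label{boot}
x(s)\in K_3,\qquad|d_1(s)-t|\le c_1t,\qquad d_2(s)\ge(1+2c_1)t .
\end{equation}
For $s\le T$ the ball $B(x(s),d_1(s))$ lies between the surfaces. Since $(1+c_0)(1-c_1)\ge1+4c_1$, Lemma \ref{geom} (ii) gives $|h|>c_0t/2$ on $\overline B(x(s),(1+4c_1)t)$. These closed balls lie over $Q$ and their union is connected, so they all lie over $U$. Hence $x(s)\in D_U$. Moreover, whenever $d_i(s)\le(1+4c_1)t$, every point $x_i^*$ of $S_i$ nearest to $x(s)$ is in $D_U$.

The function $d_i$ is Lipschitz. We have $d_i(s')\le|x(s')-x_i^*|$ for all $s'$, with equality at $s'=s$. So the two sides have the same derivative at $s$ whenever $d_i$ is differentiable there, as in the classical proofs of flow invariance \cite{Brezis}. Using the skew symmetry of $\nabla r$ and then Lemma \ref{geom} (i), we find
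$$
d_i\dot d_i=(x-x_i^*)\cdot r(x)=(x-x_i^*)\cdot r(x_i^*)=(x-x_i^*)\cdot\big(r(x_i^*)-g_i(x_i^*)\big).
$$
By Lemma \ref{rigid}, $|\dot d_i|\le Ct^3$ almost everywhere on the set where $d_i\le(1+4c_1)t$. As $T\le1/t$, it follows that on $[0,T]$,
$$
|d_1-t|\le Ct^2,\qquad d_2\ge(1+4c_1)t-Ct^2 .
$$
Also $|X(x(s))|\ge v-Ct^3>0$, so $x(s)\in K_2$. For small $t$ all three conditions in (\ref{boot}) thus hold with room to spare, and $T=1/t$.

Finally, comparing $r(x)$, $X(x)$, $X(x_1^*)$ and $g_1(x_1^*)$ gives
\begin{equation}\label{follow}
|x(s)-x_1^*|+|\dot x(s)-g_1(x_1^*)|\le Ct^\alpha,\qquad0\le s\le1/t .
\end{equation}

\medskip\noindent
\emph{The trajectory is almost a circle.} Write $r(x)=b+\Theta\times(x-\bar x)$ with $b\times\Theta=0$. Then $x(s)=\gamma(s)+sb$, where $\gamma$ is a circular motion with $\dot\gamma\cdot b=0$ and angular velocity $\Theta$. The trajectory stays in $K_2$ up to time $1/t$, so $|b|\le Ct$.

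Suppose $|\Theta|\ge2\pi t^{1/2}$. Then $\gamma$ has a period of at most $t^{-1/2}$. During one period $|x-\gamma|+|\dot x-\dot\gamma|\le Ct^{1/2}$. By (\ref{follow}), $\gamma$ satisfies (\ref{defR}) with $\kappa=Ct^{\alpha/2}$.

Suppose instead $|\Theta|<2\pi t^{1/2}$. On the interval $[0,t^{-1/2}/4]$, the velocity $\dot x$ makes an angle of at most $\pi/4$ with its value at the midpoint. The net displacement is then at least $cvt^{-1/2}$. It is also at most the diameter of $K_2$, so $v\le Ct^{1/2}$, and (\ref{speed}) gives (\ref{claim}). \finproof

\subsection{Stability theorem for slips that do not circulate}

We say that $g_1$ \emph{does not circulate} if there is a function $\psi$ on $\RR^3$ such that
\begin{equation}\label{nocirc}
\|\nabla\psi\|_{C^{0,\alpha}(\RR^3)}\le M,\qquad|g_1|^2\le M\,|g_1\cdot\nabla\psi|\quad\text{on }S_1 .
\end{equation}
After enlarging $M$, this holds in each of the following cases.

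\medskip\noindent
(i) The slip is one directional, with changes of sign allowed. Take $\psi$ linear.

\noindent
(ii) More generally, $|g_1\cdot\nu|\ge c|g_1|$ for a fixed unit vector $\nu$. Take $\psi=\nu\cdot x$. This is a bound on the rake, of the kind commonly imposed in geodetic inversions.

\noindent
(iii) The slip is the tangential gradient of a $C^{1,\alpha}$ function $\psi$. Then $g_1\cdot\nabla\psi=|g_1|^2$.

\medskip\noindent
The function $\psi$ need not be known, and nothing of this kind is required of $g_2$.

\begin{thm}\label{thmain}
Let two admissible faults satisfy (\ref{data}), and assume that $g_1$ satisfies (\ref{nocirc}). Then
\begin{equation}\label{main}
\sup_{y'\in\RR^2}\big(|g_1-g_2|+|g_1|\,|\phi_1-\phi_2|\big)\le C|\log\eps|^{-\theta}.
\end{equation}
\end{thm}
\pf We first show that
\begin{equation}\label{gR}
|g_1(p)|\le C\cR(p)^{\alpha/2},\qquad p\in S_1 .
\end{equation}
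Since $g_1$ is bounded, it suffices to consider a circular motion $\gamma$ satisfying (\ref{defR}) with $\kappa\le1$. Let $v$ be its speed. Taking $s=0$ in (\ref{defR}) gives $|g_1(p)|\le v+C\kappa^\alpha$. At a maximum point $s$ of the periodic function $\psi\circ\gamma$ we have $\dot\gamma\cdot\nabla\psi(\gamma)=0$. The point $x\in S_1$ associated with this $s$ in (\ref{defR}) then satisfies $|g_1(x)\cdot\nabla\psi(x)|\le C\kappa^\alpha$. By (\ref{nocirc}), $|g_1(x)|\le C\kappa^{\alpha/2}$. Hence $v\le C\kappa^{\alpha/2}$, which proves (\ref{gR}).

Put $\omega=t^{\alpha^2/4}$. By (\ref{claim}) and (\ref{gR}),
\begin{equation}\label{small}
|g_1|\le C\omega\quad\text{wherever }|h|\ge C_0t .
\end{equation}
As $g_1$ is bounded, and $h$ is bounded on its support, this gives $|g_1||h|\le C\omega$ everywhere. Where $|h|\le2C_0t$, (\ref{close}) gives $|g_1-g_2|\le C\omega$.

It remains to show that $|g_2(a)|\le C\omega$ when $|h(a)|>2C_0t$. We may assume $g_2(a)\ne0$, so that $a\in y'(K)$. Put $\ell=c|h(a)|$. If $c$ is small, the closed disc of center $a$ and radius $\ell$ lies in $Q\cap\{|h|>C_0t\}$. It is thus contained in one of the components $U$ of Lemma \ref{rigid}. By (\ref{small}), the corresponding rigid motion satisfies $|r|\le C\omega$ on the part of $S_1$ over this disc.

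Consider the three points of $S_1$ over $a$, $a+(\ell,0)$ and $a+(0,\ell)$. They span a triangle with sides at most $C\ell$ and area at least $c\ell^2$. This is clear in the coordinates $y$, and $\Xi$ is affine on the triangle up to an error $O(\ell^2)$. A skew symmetric matrix is controlled by its action on two independent vectors, so $|\nabla r|\le C\omega/\ell$.

The point of $S_2$ over $a$ is within $M|h(a)|\le C\ell$ of the triangle. Hence $|r|\le C\omega$ at that point, and Lemma \ref{rigid} gives $|g_2(a)|\le C\omega$. \finproof

In particular, any admissible fault that fits noisy data to within the noise level approximates the true fault at a logarithmic rate. To estimate the Hausdorff distance $d_H$ between the faults, we must also prevent the slips from being extremely small on large sets.

\begin{cor}\label{hausdorff}
In addition to the hypotheses of Theorem \ref{thmain}, assume that $\Gamma_1$ and $\Gamma_2$ are non-empty and that, for some $m>0$,
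\begin{equation}\label{nondeg}
\max_{S_i\cap\overline B(p,\rho)}|g_i|\ge\rho^m/M\qquad\text{for }p\in\Gamma_i,\quad0<\rho\le1,\quad i=1,2 .
\end{equation}
Then $d_H(\Gamma_1,\Gamma_2)\le C|\log\eps|^{-\theta}$, where $C$ and $\theta$ also depend on $m$.
\end{cor}
\pf Let $\omega$ now denote the right hand side of (\ref{main}), which we may assume small. Put $\rho=(2M\omega^{1/2})^{1/m}$. Within distance $\rho$ of any $p\in\Gamma_i$ there is a point of $S_i$ where $|g_i|\ge2\omega^{1/2}$. At its coordinate $y'$, (\ref{main}) shows that both slips have length at least $\omega^{1/2}$, and then that $|h|\le\omega^{1/2}$. So $p$ is within $\rho+M\omega^{1/2}$ of the other fault. \finproof

\section{Optimality of the logarithmic rate}\label{optimal}

Lower bounds of the following type were obtained for other inverse boundary problems in \cite{DR}. Our proof combines two known devices. One is the iterated Caccioppoli inequality of \cite{BH}, which was applied to instability in \cite{KRS}. The other is the use of the Borsuk--Ulam theorem as in \cite{DHM}.

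\begin{thm}\label{thopt}
Fix the Lam\'e coefficients and an integer $k\ge2$. Assume that $K$ has non-empty interior, and let $\Xi$ be the identity. There are a field $G=f\be_1$ of class $C^k$ and constants $M_0,c>0$ with the following property. For every small $\eps$ there are two faults, admissible with $M=M_0$, such that $\|\phi_i\|_{C^k}\le M_0$, $g_i=G|_{S_i}$ and
$$
\|u_1-u_2\|_{L^2(V)}\le\eps,\qquad\min\big\{d_H(\Gamma_1,\Gamma_2),\ \sup|g_1||\phi_1-\phi_2|\big\}\ge c|\log\eps|^{-3k}.
$$
Both slips satisfy (\ref{nocirc}), and (\ref{nondeg}) with $m=k+1$.
\end{thm}
\pf Constants may now depend on $k$. Take a ball $B(x^0,2R)\subset K$ and let $f(x)=(4R^2-|x-x^0|^2)_+^{k+1}$.

Let $N$ be a large even integer, and let $\kappa<d_0/2$ be a constant to be chosen. Tile $\RR^3$ by cubes of side $\kappa/N$, and keep those contained in $K_3\setminus K$. Let $n-1$ be three times their number, so that $n\le C(N/\kappa)^3$. Put $\ell=R/(n+1)$. Fix $b\in C_c^\infty(-\frac12,\frac12)$ with $b(0)=1$. For $a$ on the boundary of $[-1,1]^n$, set
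$$
\phi_a(x_1,x_2)=x^0_3+\ell^k\sum_{j=1}^na_j\,b\Big(\frac{x_2-x_2^0}{\ell}-j\Big).
$$
These functions are bounded in $C^k$. They do not depend on $x_1$, so $G$ is tangent to their graphs, and (\ref{nocirc}) holds with $\psi=x_1$. For large $N$ the graphs are $C^1$ close to a plane through $x^0$, which gives (\ref{nondeg}).

Let $u_a$ be the corresponding displacement. The source $\one_Ee(G)$ depends continuously on $a$ in $L^2$. So the integrals of $u_a$ over the chosen cubes define a continuous map into $\RR^{n-1}$. By the Borsuk--Ulam theorem, there is an $a$ such that $w=u_a-u_{-a}$ has mean zero on every chosen cube.

Put $I(s)=\int_{\Omega\setminus K_s}|\nabla w|^2$. For $1\le s\le2-2/N$, let $\xi$ be a Lipschitz function equal to $0$ on $K_{s+1/N}$ and to $1$ outside $K_{s+2/N}$, with $|\nabla\xi|\le CN$. Test (\ref{weak}) with $\xi^2w$ and apply Korn's inequality to $\xi w\in\cV$. This gives
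$$
I(s+2/N)\le\int_\Omega|\nabla(\xi w)|^2\le CN^2\int_{K_{s+2/N}\setminus K_{s+1/N}}|w|^2\le C\kappa^2I(s).
$$
The last step is Poincar\'e's inequality on the cubes that meet the layer, all of which lie in $K_3\setminus K_s$.

Fix $\kappa$ so that $C\kappa^2\le\exp(-4)$. Iterate $N/2$ times, starting from $I(1)\le C$. The last cutoff then satisfies $\|\xi w\|_{\cV}\le C\exp(-N)$, and so $\|w\|_{L^2(V)}\le C\exp(-N)$ by the trace theorem.

On the other hand, $|a_j|=1$ for some $j$. Over the point $(x_1^0,x_2^0+j\ell)$ we have $|\phi_a-\phi_{-a}|=2\ell^k\ge cN^{-3k}$, and both slips have length at least $c$. By (\ref{distS}) the Hausdorff distance is also at least $cN^{-3k}$. It remains to take the least even $N$ for which $C\exp(-N)\le\eps$. \finproof

\section{Appendix: proof of Lemma \ref{outside}}

We use the three ball inequality of Lin, Nakamura and Wang \cite[Theorem 1.1]{LNW} in the following form. There are $\Lambda>2$, $\tau\in(0,1)$ and $C$, depending only on $M$, such that every $H^1$ solution of $\di\sigma(v)=0$ in $B(x,\Lambda\rho)$, with $\Lambda\rho\le1$, satisfies
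$$
\|v\|_{L^2(B(x,2\rho))}\le C\|v\|_{L^2(B(x,\rho))}^\tau\|v\|_{L^2(B(x,\Lambda\rho))}^{1-\tau}.
$$
Call a sequence of balls $B_0,\dots,B_n$ of radii at most $1/\Lambda$ a \emph{chain} if $B_{j+1}\subset2B_j$ and $v$ is a solution in each $\Lambda B_j$, with $L^2$ norm at most $C$ there. Iteration gives
\begin{equation}\label{chain}
\|v\|_{L^2(B_n)}\le C\|v\|_{L^2(B_0)}^{\tau^n},
\end{equation}
with $C$ independent of $n$.

\medskip\noindent
\emph{From $V$ to a shell around $K$.} We use the extension device of \cite{ARRV}. Fix a ball $B$ centered in $V$ such that $3B$ misses $K$ and $3B\cap\partial\Omega\subset V$. In $3B\cap\Omega$, the field $w$ solves the homogeneous system with zero traction on $\partial\Omega$. Tangential difference quotients and Korn's inequality bound $\partial_1w$ and $\partial_2w$ in $H^1(2B\cap\Omega)$. The trace of $w$ is thus bounded in $H^{3/2}(2B\cap\partial\Omega)$. By interpolation with (\ref{data}), its $H^{1/2}$ norm there is at most $C\eps^{2/3}$.

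Hence $w|_{B\cap\Omega}$ has an extension $\tilde w\in H^1(B)$ with $\|\tilde w\|_{H^1(B\setminus\overline\Omega)}\le C\eps^{2/3}$. Extend $\lambda$ and $\mu$ evenly in $x_3$. Since the traction of $w$ vanishes,
$$
\int_B\sigma(\tilde w):e(\varphi)=\int_{B\setminus\overline\Omega}\sigma(\tilde w):e(\varphi),\qquad\varphi\in H_0^1(B).
$$
Let $w_0\in H^1_0(B)$ solve the system with this right hand side. Then $\|w_0\|_{H^1}\le C\eps^{2/3}$. The difference $\tilde w-w_0$ is a solution in $B$, and its $L^2$ norm on the upper half of $B$ is at most $C\eps^{2/3}$. One fixed chain now gives $\|w\|_{L^2}\le C\eps^c$ on a fixed ball in $B\cap\Omega$. As $\Omega\setminus K$ is connected, finitely many further fixed chains give
\begin{equation}\label{shell}
\|w\|_{L^2(K_4\setminus K_1)}\le C\eps^c .
\end{equation}

\medskip\noindent
\emph{From the shell to the faults.} Let $0<\ell\le1$. Let $A_\ell$ be the set of points of $A\cap K_2$ whose coordinate $y_3$ differs from $\phi_1$ and from $\phi_2$ by at least $\ell$. Take $x=\Xi(y',y_3)$ in $A_\ell\cap A^\pm$. Follow the line $x(s)=\Xi(y',y_3\pm s)$ until it first meets $\partial K_3$, at a time $s^*\le C$. By (\ref{distS}),
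$$
\dist(x(s),S_1\cup S_2)\ge c(\ell+s).
$$
Consider the balls $B(x(s),c_2(\ell+s))$ for $0\le s\le s^*$. If $c_2$ is small, their dilates by $\Lambda$ lie in $K_4\setminus(S_1\cup S_2)$, and the ball at $s^*$ lies in $K_4\setminus K_1$. Define
$$
s_0=s^*,\qquad\ell+s_{j+1}=\max\{\ell,\ (1-c_2/M)(\ell+s_j)\}.
$$
The balls at the times $s_j$ form a chain, which reaches $s=0$ after at most $C\log(2/\ell)$ steps. By (\ref{chain}) and (\ref{shell}), there is a constant $b>0$ such that
$$
\|w\|_{L^2(B(x,c_2\ell))}\le C\eps^{c\ell^b}.
$$
Cover $A_\ell$ by at most $C\ell^{-3}$ balls $B(x,c_2\ell/2)$ with $x\in A_\ell$, and apply Caccioppoli's inequality on each. This yields $\|w\|_{H^1(A_\ell)}\le C\ell^{-5/2}\eps^{c\ell^b}$.

The rest of $A\cap K_2$ has volume at most $C\ell$. By (\ref{apriori}) and H\"older's inequality,
$$
\|w\|_{H^1(A\cap K_2)}\le C\ell^{-5/2}\eps^{c\ell^b}+C\ell^{1/2-1/q}.
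$$
The choice $\ell=\min\{1,|\log\eps|^{-1/(2b)}\}$, together with (\ref{shell}), proves the lemma. \finproof

\section{Conclusion}

One surface measurement determines the stress field of a curved buried fault in an inhomogeneous medium with logarithmic stability. It determines the fault and the slip at a rate of the same kind, except where the slip is close to a uniform rotation along a circle. For the geometry, no better type of rate is possible, even with smooth faults and a known slip. The proofs of the stability estimates use no compactness argument on the class of faults, but we have not identified the best exponent $\theta$. Discontinuous Lam\'e coefficients, faults that break the surface, and pairs of faults that are not graphs in any common coordinates are not covered.

\end{document}
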